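\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Vi}{\bar V}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Existence and Structure of Large $N$ Limits of Permutation Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every nested oligomorphic family of permutation groups, the fixed point algebras of a unitary vertex operator algebra converge in suitable orthonormal bases. No assumption on the structure constants and no passage to a subsequence is needed. For holomorphic seeds of central charge divisible by 24, we show that the full orbifolds, twisted sectors included, converge as well. In both cases we identify the limit. It consists of the invariants, under an explicit group, in the tensor product of a VOA with a generalized free field algebra. For families without finite orbits we deduce exactly when the limit factorizes, which corrects a criterion in the literature.
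\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Holography relates semiclassical gravity in three dimensions to sequences of conformal field theories whose central charge tends to infinity \cite{Mal}. Permutation orbifolds are the most accessible sequences of this kind. Fix a vertex operator algebra (VOA) $V$ and permutation groups $G_N$ acting on finite sets $X_N$. We obtain the fixed point VOAs $V^{G_N}=(V^{\otimes X_N})^{G_N}$. If $V$ is holomorphic and its central charge is divisible by 24, we can add twisted sectors and obtain holomorphic VOAs $V^{orb(G_N)}$. Physicists have studied the spectra and correlation functions of such theories at large $N$ \cite{DMVV,LM,HR,BKM1,BKM2}. The spectrum stays finite precisely when the family is oligomorphic.

The mathematical theory is due to Gem\"unden and Keller. In \cite[Theorem 2.6]{GK1} they proved that for a nested oligomorphic family the $V^{G_N}$ have a vertex algebra limit, \emph{provided} that their structure constants converge. They left the limit of $V^{orb(G_N)}$ open, except for $\GL(N,q)$, where all twisted sectors become infinitely heavy. In \cite{GK2} they showed that the structure constants of $V^{G_N}$ are bounded, even for non-unitary seeds, so that some \emph{subsequence} converges. They also recorded the expectation that large $N$ limits should be unique up to isomorphism, and discussed uniqueness for limits that factorize.

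In this article we prove that both sequences converge for every nested oligomorphic family, and we compute their limits. The family determines a finite set $F$ of points with bounded orbits, and a group $\Gamma$ which records the actions of $G_N$ on bounded quotients of the sets $X_N^k$. Our main result, theorem~\ref{thm:main}, states first that
\begin{equation}\label{eq:introfix}
\lim_{N\to\infty}V^{G_N}=\big(V^{\otimes F}\otimes\cF(Q)\big)^{\Gamma}\ ,
\end{equation}
where $\cF(Q)$ is a generalized free field algebra whose generators $Q$ are found by counting orbits. It states second that
\begin{equation}\label{eq:introorb}
\lim_{N\to\infty}V^{orb(G_N)}=\big(V^{orb(D_F)}\otimes\cF(Q^{orb})\big)^{\hat\Lambda\rtimes\Gamma}\ .
\end{equation}
Here $D_F$ is a permutation group of $F$ and $\hat\Lambda$ is an abelian group. Both are read off from the elements of $G_N$ that move a bounded number of points. For $G_N=S_N$, formula (\ref{eq:introorb}) says that the full symmetric orbifold converges to a free algebra, as predicted in \cite{LM,BKM2}.

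These formulas also decide when the limit is free. According to \cite[Theorem 6.4]{GK2}, the limit (\ref{eq:introfix}) factorizes whenever $F=\emptyset$. This is not correct as stated: theorem~\ref{thm:factor} shows that for $F=\emptyset$ it factorizes if and only if $\Gamma=1$, and every finite group occurs as $\Gamma$.

Two comments on the scope of these results are in order. First, convergence is meant up to a bounded, $N$-dependent change of basis, which is unitary in the case of (\ref{eq:introfix}). We do not prove that the individual group theoretic factors $M(\kappa,N)$ of \cite{GK1} converge. We prove that all their limit points give the same vertex algebra. Second, to construct $V^{orb(G_N)}$ we quote the orbifold theory of holomorphic VOAs, which for non-solvable groups rests on the recent preprint \cite{Rie}, and we fix the discrete torsion coherently in $N$. The results on $V^{G_N}$ do not use this theory.

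Our proof starts from the distinction between double and triple overlaps of supports used in \cite{BKM2,GK1,GK2}. We control the double overlaps with the multiplicity argument from Gowers' theory of quasirandom groups \cite{Gow}. The states then form a self-adjoint Hopf algebra, in the spirit of Zelevinsky \cite{Zel}, and the vertex operators take the Hopf algebraic form of Wick's theorem used by Borcherds \cite{Bor}.

\subsection{An Example: Two Blocks}\label{ss:blocks}
An informal example shows where $\Gamma$ comes from. Let $G_N=S_N\wr S_2$ act on two blocks of $N$ points each. This action is transitive. Let $\omega_\pm$ be the conformal vectors of the two blocks, and put $s=(\omega_++\omega_-)/\sqrt{2N}$ and $t=(\omega_+-\omega_-)/\sqrt{2N}$. The modes of $t$ satisfy
\[
[t_m,t_n]=\frac{m-n}{\sqrt{2N}}\,s_{m+n}+\frac{c}{12}(m^3-m)\delta_{m,-n}\ ,
\]
so $t$ becomes a free field. Exchanging the blocks sends $t$ to $-t$. Hence $V^{G_N}$ contains the normally ordered square of $t$, but not $t$ itself. This square has a three point function of order one, although it is not a product of invariant fields. The limit is the even part of a free algebra.

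\section{Limits of Oligomorphic Families}\label{s:groups}

\subsection{The limit group}
We write $S_K$ for the symmetric group of a set $K$. Let $X_1\subsetneq X_2\subsetneq\cdots$ be finite sets with union $X$, and let $G_N\le S_{X_N}$.

\begin{defn}\label{def:nested}
The family $\{G_N\}$ is \emph{nested oligomorphic} if the following hold.
\begin{enumerate}
\item For each $k$, the number of $G_N$-orbits on $X_N^k$ is bounded in $N$.
\item For each $k$ and all large $N$, tuples of $X_N^k$ in different $G_N$-orbits lie in different $G_{N+1}$-orbits.
\item An element of $G_{N+1}$ that preserves $X_N$ restricts to an element of $G_N$.
\end{enumerate}
\end{defn}

Condition (1) says that the graded dimensions of $V^{G_N}$ are bounded, and (3) is the nesting condition of \cite{GK1}. Condition (2) is the form in which nesting is used in \cite[Propositions 2.2 and 2.3]{GK1}. It is needed there to compare states for different $N$, and so to state the limit theorem. We therefore make it an explicit part of the definition. We fix such a family from now on.

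By (1) and (2), the number of orbits on $X_N^k$ is eventually constant. From then on each $G_{N+1}$-orbit meets $X_N^k$ in exactly one $G_N$-orbit. For $x,y\in X^k$ write $x\sim y$ if they lie in the same $G_N$-orbit for all large $N$. Let $G\le S_X$ be the group of permutations that preserve every $\sim$-class for every $k$. It is closed under pointwise limits.

If $x\sim y$ and $x'\in X$, then an element of $G_N$ with $N$ large provides $y'$ with $(x,x')\sim(y,y')$. The back-and-forth construction \cite{Cam} then gives $\sigma\in G$ with $\sigma x=y$. Thus $G$ has finitely many orbits on each $X^k$, and for fixed $k$ and large $N$,
\begin{equation}\label{eq:orbits}
O\mapsto O\cap X_N^k\quad\text{is a bijection from } X^k/G \text{ to } X_N^k/G_N\ .
\end{equation}

\subsection{Components}
There are only finitely many $G$-invariant equivalence relations on $X^k$, because each is a union of orbits on $X^{2k}$. Let $\approx$ be the intersection of those with finitely many classes. It again has finitely many classes, which we call \emph{components}. They are the strong types of model theory; compare \cite{ET}. Taking preimages shows that $\approx$ is preserved when coordinates are deleted, repeated or permuted.

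Let $\Gamma_k$ be the finite group that $G$ induces on the components of $X^k$. Let $G^\circ$ be the closed normal subgroup of $G$ that preserves all components for all $k$, and put
\[
\Gamma:=G/G^\circ\ .
\]

\begin{lem}\label{lem:components}
The orbits of $G^\circ$ on $X^k$ are the components. A $G^\circ$-invariant equivalence relation on a component has either one class or infinitely many.
\end{lem}
\begin{proof}
Let $x\approx y$ in $X^k$ and $x'\in X$. The orbits of $\ker(G\to\Gamma_{k+1})$ on $X^k$ form a $G$-invariant equivalence relation with finitely many classes. Hence some $\sigma$ in this kernel maps $x$ to $y$, and then $(x,x')\approx(y,\sigma x')$. The first claim follows by back-and-forth.

For the second, take a $G^\circ$-invariant relation on a component with finitely many classes. Extend it to $X^k$ by making the complement one class. Its $G$-translates are $G^\circ$-invariant, so by the first claim there are finitely many of them. Their intersection is $G$-invariant and has finitely many classes, so it contains $\approx$.
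\end{proof}

Let $F$ be the union of the finite $G$-orbits on $X$. It is a finite set. Put $X'=X\setminus F$ and $X'_N=X_N\setminus F$. The group $G^\circ$ fixes $F$ pointwise, and all its orbits on $X'$ are infinite.

Fix $k$. For large $N$ the group $G_N$ preserves $\approx$ on $X_N^k$, by (\ref{eq:orbits}) for $2k$. It induces exactly the group $\Gamma_k$ on the components. To see this, apply (\ref{eq:orbits}) to one long tuple containing a representative of each component. Define
\[
H_N:=\ker(G_N\to\Gamma_k)\ .
\]

\begin{prop}\label{prop:quasi}
For large $N$ and $j\le k$, the orbits of $H_N$ on $X_N^j$ are the sets $C_N=C\cap X_N^j$, with $C$ a component. Moreover, let $d_N$ be the least dimension of a non-trivial irreducible $H_N$-subrepresentation of $\bigoplus_{j\le k}\ell^2(X_N^j)$. Then $d_N\to\infty$.
\end{prop}
\begin{proof}
By (\ref{eq:orbits}) for $3j$, when $N$ is large every $G_N$-invariant equivalence relation on $X_N^j$ is the restriction of a $G$-invariant one on $X^j$. There are finitely many of the latter. Each either contains $\approx$, or has a number of classes on $X_N^j$ that tends to infinity. Apply this to the orbits of the normal core of a subgroup of $G_N$. We obtain:
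\begin{itemize}
\item[$(*)$] For each $b$ and all large $N$, every subgroup of index at most $b$ in $G_N$ has each $C_N$ inside a single orbit.
\end{itemize}
This proves the first claim.

For the second, fix $d$ and let $U\subset\ell^2(C_N)$ be irreducible of dimension at most $d$. The orthogonal projections $v_x$ of the basis vectors $\delta_x$ span $U$ and form one $H_N$-orbit. Their inner products take at most $s$ values, where $s=|\Gamma_k|\,|X^{2j}/G|$ bounds the number of $H_N$-orbits on pairs.

We count the distinct $v_x$ by the polynomial method of \cite{DGS}. Consider the polynomial $w\mapsto\prod_t(\langle v_x,w\rangle-t)$ on $U$, where $t$ runs over the values other than $\|v_x\|^2$. It is non-zero at $v_x$ and vanishes at every $v_y\ne v_x$. These polynomials are linearly independent for distinct $v_x$, so there are at most $\binom{d+s}{s}$ distinct vectors. The stabilizer of $v_x$ in $H_N$ thus has bounded index in $G_N$. By $(*)$ it is transitive on $C_N$ for large $N$. Then all the $v_x$ coincide, and $U$ is trivial.
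\end{proof}

\subsection{Finitary permutations}
This subsection is only needed for the twisted sectors. A permutation of $X$ is \emph{finitary} if it moves finitely many points. Let $D$ be the group of finitary permutations that belong to $G_N$ for all large $N$. Let $D_F$ be the image and $D_1$ the kernel of its action on $F$. With $[\sigma,g]=\sigma g\sigma^{-1}g^{-1}$, define
\[
E:=\{g \text{ finitary}:\ g|_F=1 \text{ and } [\sigma,g]\in D \text{ for all }\sigma\in G^\circ\}\ ,\qquad \Lambda:=E/D_1\ .
\]

\begin{lem}\label{lem:finitary}\leavevmode
\begin{enumerate}
\item $D$ is a normal subgroup of $G$. For fixed $k$ and large $N$, a permutation of $X_N$ moving at most $k$ points lies in $G_N$ if and only if it lies in $D$.
\item $E$ is a normal subgroup of $G$ with $D_1\le E\le G^\circ$. The group $\Lambda$ is abelian, and $G^\circ$ acts trivially on it.
\item We have $D\le D_F\times E\le G$. The quotient map $E\to\Lambda$ extends to a $G$-equivariant homomorphism $\lambda:D_F\times E\to\Lambda$ with kernel $D$.
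\item If $g\notin E$ is finitary and $g|_F=1$, then the $G^\circ$-conjugates of $g$ lie in infinitely many cosets $Eg'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Elements of $D$ preserve the $\sim$-classes. On any finite set, an element of $G$ agrees with some element of $G_N$ for all large $N$. So $D$ is normal in $G$. Permutations moving at most $k$ points form finitely many $G$-conjugacy classes. By (\ref{eq:orbits}), for large $N$ each class meets $S_{X_N}$ in one $G_N$-conjugacy class. For a fixed representative, membership in $G_N$ is eventually constant by definition~\ref{def:nested}(3).

(2) Let $g\in E$ and let $T$ be a finite set containing its support. Neumann's lemma \cite{Neu} says that a group all of whose orbits are infinite can move any finite set off any other. Choose $\sigma\in G^\circ$ that moves the support of $g$ off $T$. Then $[\sigma,g]$ agrees with $g^{-1}$ on $T$. Since $G$ is closed, $g\in G$. The commutators then lie in the closed normal subgroup $G^\circ$, so $g\in G^\circ$.

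Now $\Lambda$ is the set of $G^\circ$-fixed points in the group $\{g\in G\text{ finitary}: g|_F=1\}/D_1$. So $E$ is a group normalized by $G$. As $E\le G^\circ$, the group $\Lambda$ is abelian.

(3) Write an element of $D$ as $fg_f$, with $f\in S_F$ and $g_f|_F=1$. Since $G^\circ$ commutes with $f$, we have $g_f\in E$, and so $f\in G$. The class $g_fD_1$ depends only on $f$. Put $\lambda(fg)=gg_f^{-1}D_1$.

(4) Let the tuple $x$ list the support of $g$. The conjugate $\sigma g\sigma^{-1}$ depends only on $\sigma x$. Suppose that finitely many cosets occur. By lemma~\ref{lem:components} only one occurs, so $[\sigma,g]\in E$ for all $\sigma\in G^\circ$. The identity $[\sigma\tau,g]=\sigma[\tau,g]\sigma^{-1}[\sigma,g]$ and (2) show that $\sigma\mapsto[\sigma,g]D_1$ is a homomorphism $G^\circ\to\Lambda$. It is trivial on the stabilizer of $x$, which has finitely many double cosets, so its image is finite. By lemma~\ref{lem:components} it is trivial. This means $g\in E$, a contradiction.
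\end{proof}

We let $\hat\Lambda$ be the character group of $\Lambda$, and put $\tG:=\hat\Lambda\rtimes\Gamma$.

\section{Free Fields and Twisted Sectors}

\subsection{Limits and free fields}
Throughout, $V=\C\vac\oplus V_+$ is a unitary VOA of CFT type, where $V_+\neq0$ is the sum of the positive weight spaces. We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$. Inner products are antilinear in the first argument.

\begin{defn}\label{def:limit}
Let $V^N$ be graded vertex algebras with inner products on their weight spaces. They \emph{converge} to a graded vertex algebra $R$ with finite dimensional weight spaces if, for each $n$ and all large $N$, there are linear isomorphisms $\iota_N:R_{(n)}\to V^N_{(n)}$ with the following properties. They preserve the vacuum, the norms $\|\iota_N^{\pm1}\|$ are bounded in $N$ for each $n$, and
\[
\iota_N^{-1}\big((\iota_Na)_{(m)}\iota_Nb\big)\longrightarrow a_{(m)}b\qquad\text{for all }a,b\in R,\ m\in\Z\ .
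\]
\end{defn}
The limit is unique up to isomorphism. Indeed, given two choices $\iota_N,\iota'_N$, any limit point of $\iota_N^{-1}\iota'_N$ is an isomorphism.

Let $Q=\bigoplus_{h\ge1}Q_{(h)}$, where each $Q_{(h)}$ is finite dimensional and carries a non-degenerate symmetric bilinear form $\beta$. Different weights are orthogonal. The \emph{generalized free field algebra} $\cF(Q)$ is freely generated by quasi-primary fields $q\in Q_{(h)}$ of weight $h$, with $q(z)q'(w)\sim\beta(q,q')(z-w)^{-2h}$. As a vector space it is $\Sym(P)$, where $P=\C[L_{-1}]\otimes Q$. Its two point function $r$ is given on $P$ by
\begin{equation}\label{eq:r1}
r(q,q';z)=\beta(q,q')z^{-2h}\ ,\qquad r(L_{-1}a,b;z)=\partial_zr(a,b;z)=-r(a,L_{-1}b;z)\ ,
\end{equation}
and on monomials by
\begin{equation}\label{eq:r2}
r(p_1\cdots p_i,\,p'_1\cdots p'_j;z)=\delta_{ij}\sum_{\pi\in S_i}\prod_l r(p_l,p'_{\pi l};z)\ .
\end{equation}
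Let $\Delta u=\sum u'\otimes u''$ be the coproduct of $\Sym(P)$ for which $P$ is primitive. Wick's theorem \cite{Kac} then reads
\begin{equation}\label{eq:wick}
Y(u,z)v=\sum r(u'',v';z)\,(e^{zL_{-1}}u')\,v''\ .
\end{equation}

\subsection{A coherent system of twisted sectors}
To compare the orbifolds for different $N$, we need twisted vertex operators that do not depend on the number of spectator factors. The term \emph{holomorphic} includes rationality and $C_2$-cofiniteness.

\begin{prop}\label{prop:sectors}
Let $V$ be holomorphic with $c\in24\N$. For finite sets $K$ there are spaces $A(K)=\bigoplus_{g\in S_K}A(K)_g$, where $A(K)_g$ is the irreducible $g$-twisted $V^{\otimes K}$-module, and intertwining operators $Y:A(K)_g\otimes A(K)_{g'}\to A(K)_{gg'}\{z\}$. They are functorial under bijections of sets and have the following properties.
\begin{enumerate}
\item[(A1)] $Y(\vac,z)a=a$ and $Y(a,z)\vac=e^{zL_{-1}}a$.
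\item[(A2)] For disjoint $K,K'$ there are natural, associative and commutative identifications $A(K)_g\otimes A(K')_{g'}=A(K\sqcup K')_{gg'}$, under which $Y$ is the tensor product of the operators on the factors.
\item[(A3)] The permutation $g$ acts on $A(K)_g$ as $e^{\pm2\pi iL_0}$, the sign being a fixed convention.
\item[(A4)] Let $r(a,b;z)$ be the vacuum coefficient of $Y(a,z)b$. It satisfies (\ref{eq:r1}) for a non-degenerate form $\beta$ on the quasi-primary vectors of each weight $h$. This form is symmetric if $h\in\Z$.
\item[(A5)] For each $\Sigma\le S_K$, the space $V^{orb(\Sigma)}:=\big(\bigoplus_{g\in\Sigma}A(K)_g\big)^\Sigma$ is a holomorphic VOA extending $(V^{\otimes K})^\Sigma$.
\end{enumerate}
\end{prop}

We use (A5) as the definition of $V^{orb(G_N)}$. This fixes the discrete torsion.

Before the proof we collect the known results on which it rests. Let $U=V^{\otimes n}$ and $\Sigma\le S_n$.
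\begin{itemize}
\item There is a unique irreducible $g$-twisted module $U_g$ \cite{DLM}. It is a tensor product over the cycles of $g$. The factor for a $t$-cycle is a copy of $V$ in which $V_{(j)}$ has weight \cite{BDM}
\begin{equation}\label{eq:weights}
\frac{c}{24}\Big(t-\frac1t\Big)+\frac jt\ .
\end{equation}
\item $U^\Sigma$ is strongly rational. This is \cite{CM} for solvable $\Sigma$, and \cite[Theorem 1.4]{Rie} together with \cite{McR} in general.
\item The $U_g$ are the simple objects of a braided $\Sigma$-crossed category, whose equivariantization is the category of $U^\Sigma$-modules \cite{Kir,McR}. Morphisms out of tensor products are intertwining operators, and the associator and the braiding express their associativity and skew-symmetry. As a fusion category it is $\mathrm{Vec}_\Sigma^\alpha$ for some $\alpha\in H^3(\Sigma,\C^\times)$ \cite{Kir,DNR}.
\item For $24\mid c$ the class $\alpha$ is trivial \cite[Theorem 4(a)]{EG}. That theorem concerns solvable groups, which suffices because a class that vanishes on all Sylow subgroups vanishes.
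\end{itemize}

A \emph{sector algebra} for $(U,\Sigma)$ is a unital associative system $Y$ of non-zero intertwining operators $U_g\otimes U_{g'}\to U_{gg'}\{z\}$ for $g,g'\in\Sigma$. In other words, it is a twisted group algebra in $\mathrm{Vec}_\Sigma$. In these terms the results above say the following.
\begin{enumerate}
\item[(S1)] Sector algebras exist. Their isomorphism classes form a torsor for $H^2(\Sigma,\C^\times)$, where a cocycle $\psi$ multiplies the $(g,g')$ component of $Y$ by $\psi(g,g')$. Their automorphisms over $U$ are the characters of $\Sigma$.
\item[(S2)] The relation $Y(a,z)b=e^{zL_{-1}}Y(\rho(g)b,e^{\pm\pi i}z)a$ for $a\in U_g$ defines an action $\rho$ of $\Sigma$ that preserves $Y$ and extends the action on $U$. It is the conjugation action on the group algebra. On $U_g$ we have $\rho(g)=e^{\pm2\pi iL_0}$. If $g$ and $g'$ commute, twisting by $\psi$ multiplies $\rho(g)|_{U_{g'}}$ by $\psi(g,g')/\psi(g',g)$.
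\item[(S3)] The $\rho$-invariants form a holomorphic VOA extending $U^\Sigma$ \cite{HKL,EG}.
\end{enumerate}
Restrictions to subgroups and tensor products of sector algebras are again sector algebras.

\begin{proof}[Proof of proposition~\ref{prop:sectors}]
By (S1), the restriction to $S_n$ of a sector algebra for $(V^{\otimes(n+1)},S_{n+1})$ has the form $A^n\otimes V$, where $A^n$ is a sector algebra for $(V^{\otimes n},S_n)$ that is unique up to isomorphism. An inverse limit of finite non-empty sets is non-empty. So we can choose $A^n$ for all $n$, together with isomorphisms $A^n\otimes V\cong A^{n+1}|_{S_n}$.

Let $g\in S_m$, and let $g'\in S_n$ fix $1,\dots,m$. By Schur's lemma, $\rho(g')$ acts on $A^n_g=A^m_g\otimes V^{\otimes(n-m)}$ as $\chi(g,g')\,(1\otimes g')$ for a scalar $\chi(g,g')$. This scalar is multiplicative in $g'$ because $\rho$ is an action, and in $g$ because $\rho(g')$ preserves $Y$. It does not depend on $m$ and $n$. Hence $\chi$ is determined by the sign $\chi((12),(34))$.

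If this sign is $-1$, we twist all the $A^n$ by Schur's cocycle of $\bigcup_nS_n$, for which the lifts of disjoint transpositions anticommute; compare \cite{Dij}. So we may assume $\chi=1$. An injection $\{1,\dots,m\}\to\{1,\dots,n\}$ then induces a well-defined embedding $A^m\to A^n$, namely $a\mapsto\rho(\sigma)(a\otimes\vac)$ for any permutation $\sigma$ extending it. This defines $A(K)$ for all finite $K$, functorially under injections.

For disjoint $K,K'$, the sector algebras $A(K)\otimes A(K')$ and $A(K\sqcup K')|_{S_K\times S_{K'}}$ differ by a cocycle $\psi$. By construction its class is trivial on each of the two factors. Since $\chi=1$, (S2) gives $\psi(g,g')=\psi(g',g)$ for $g\in S_K$ and $g'\in S_{K'}$. By the K\"unneth formula the class of $\psi$ is trivial, so the two algebras are isomorphic. After adjusting by a character, the isomorphism extends the embeddings of $A(K)$ and $A(K')$. It is then unique, because $a\otimes b=Y(a\otimes\vac,z)(\vac\otimes b)|_{z=0}$. Uniqueness gives naturality, associativity and commutativity, which proves (A2).

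Properties (A1), (A3) and (A5) follow from unitality, (S2) and (S3). In (A4), the relations (\ref{eq:r1}) follow from M\"obius covariance. A non-zero intertwining operator $U_g\otimes U_{g^{-1}}\to U\{z\}$ puts these two irreducible modules in duality, so $\beta$ is non-degenerate. For integer weights, (A3) and the relation in (S2) give $\beta(a,b)=\beta(b,a)$.
\end{proof}

\section{The Large $N$ Limit}\label{s:limit}

We treat two settings at once. In the \emph{twisted setting}, $A$ is given by proposition~\ref{prop:sectors}. In the \emph{untwisted setting}, $V$ need not be holomorphic. There we put $A(K)=V^{\otimes K}$, omit all sectors with $g\ne1$, and replace $D$, $E$ and $\Lambda$ by trivial groups. Properties (A1)--(A4) are then immediate.

\subsection{Space of states}
For $g\in S_K$, let $A[K,g]\subset A(K)_g$ be the subspace in which every fixed point of $g$ carries a vector of $V_+$. Put $A[K]=\bigoplus_gA[K,g]$. We call $K$ the \emph{support} and $g$ the \emph{twist}. Padding with vacuum vectors gives
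\[
B_N:=A(X'_N)=\bigoplus_{K\subset X'_N}A[K]\ .
\]
By (\ref{eq:weights}), all weights in $A[K]$ are at least $|K|/2$.

The module of a non-trivial cycle has positive weights, so it is a direct sum of irreducible Verma modules for $L_0,L_{\pm1}$. For each cycle length, choose an inner product on it with $L_j^*=L_{-j}$ for $|j|\le1$. By (A3) it is invariant under the centralizer of the cycle. Together with the unitary structure of $V$, this defines inner products on all the $A(K)$. Bijections and the identifications (A2) are unitary, and the $A[K,g]$ are mutually orthogonal. In each weight, other choices give norms that are equivalent uniformly in $N$.

Let $W$ be the space of $G^\circ$-invariant formal sums $w=\sum_Kw_K$ of bounded weight, where $K$ runs over the finite subsets of $X'$ and $w_K\in A[K]$. Each subspace $W_{\le n}$ is finite dimensional. We define the inner product and the pairing $r$ on $W$ by summing over one set $K$ from each $G^\circ$-orbit. The operators $L_0,L_{\pm1}$ and the group $\Gamma$ act on $W$.

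Fix $n$ and take $k=2n$ in proposition~\ref{prop:quasi}. For a $G^\circ$-orbit $O$ of finite sets, let $O_N=\{K\in O:K\subset X_N\}$. For large $N$, the groups $H_N$ and $G^\circ$ induce the same bijections between subsets of $X_N$ of size at most $k$. Therefore
\begin{equation}\label{eq:jN}
j_N:W_{\le n}\to(B_N)_{\le n}^{H_N}\ ,\qquad j_Nw=\sum_O|O_N|^{-1/2}\sum_{K\in O_N}w_K
\end{equation}
is a unitary isomorphism. It commutes with $L_0,L_{\pm1}$ and preserves $r$. Both $G$ and $G_N$ act through $\Gamma_k$, and $j_N$ intertwines the two actions. We call (\ref{eq:jN}) the \emph{orbit identification}. In the untwisted setting it matches the normalized orbit sums used in \cite{GK1}.

Let $W_E\subset W$ consist of the vectors all of whose twists lie in $E$. In the untwisted setting $W_E=W$. We note three properties of $W_E$.
\begin{itemize}
\item Its weights are integers. Indeed, $g\in E\le G^\circ$ fixes the component of $w\in W$ in $A[K,g]$, and (A3) applies.
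\item The form $\beta$ is symmetric and non-degenerate on its quasi-primary vectors. This holds because $\beta$ pairs $A[K,g]$ only with $A[K,g^{-1}]$, and a non-degenerate invariant form stays non-degenerate on the invariants of a finite group.
\item It is graded by the class of the twist in $\Lambda$, by lemma~\ref{lem:finitary}(2). So $\tG$ acts on it unitarily and preserves $r$. Since $\Lambda$ is a torsion group, $\tG$ acts on each weight space through a finite group.
\end{itemize}

\subsection{Structure constants}
Define a commutative associative product $m(a\otimes b)=ab$ on $B_N$ by (A2) when the supports are disjoint, and by zero otherwise. Let $\Delta=m^*$. For $a\in A[K,g]$, the vector $\Delta a$ is the sum, over all $g$-stable subsets $K'\subset K$, of $a$ viewed in $A[K\setminus K']\otimes A[K']$.

In this subsection all spaces and operators are truncated to weights at most $n$. Constants depend on $n$ but not on $N$. The maps $m$, $\Delta$, $L_{-1}$ and $r(\cdot,\cdot;1)$ have norm $O(1)$. Let $\Pi$ be the orthogonal projection onto the $H_N$-invariants, and put $\Delta^0=(\Pi\otimes\Pi)\Delta$. Let $\ell_N$ be the least length of an $H_N$-orbit on $X'_N$. By proposition~\ref{prop:quasi},
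\[
\epsilon_N:=\ell_N^{-1/2}+d_N^{-1/2}\longrightarrow0\ .
\]

\begin{prop}\label{prop:estimates}
Let $u,v\in B_N$ be homogeneous $H_N$-invariant unit vectors of total weight at most $n$. Write $\Delta^0u=\sum u'\otimes u''$ and $\Delta^0v=\sum v'\otimes v''$. Then
\begin{align}
Y(u,1)v&=\sum r(u'',v';1)\,(e^{L_{-1}}u')\,v''+O(\epsilon_N)\ ,\label{eq:approxwick}\\
\Delta^0(uv)&=\sum u'v'\otimes u''v''+O(\epsilon_N)\ .\label{eq:approxhopf}
\end{align}
\end{prop}

Let us explain the content before giving the proof. With $\Delta$ in place of $\Delta^0$, these formulas only say that accidental overlaps of supports are rare. The important point is that the pieces into which $u$ and $v$ split may be taken to be \emph{separately} invariant. This fails for $G_N$ in the example of section~\ref{ss:blocks}, and it is the reason for passing to $H_N$.

\begin{proof}
\emph{Step 1: double overlaps.} Let $a\in A[K_1,g]$ and $b\in A[K_2,g']$, and suppose that $Y(a,z)b$ has a non-zero component in $A[K_3]$. A point lying in just one of $K_1,K_2,K_3$ is fixed by two of $g,g',gg'$, and hence by all three. By (A2) it splits off as a tensor factor $V$, and by (A1) the component vanishes. So there is no such point.

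Put $I=K_1\cap K_2\cap K_3$, and write $Y=Y_0+Y_1$, where $Y_0$ collects the components with $I=\emptyset$. If $I=\emptyset$, then $gg'$ fixes each $x\in K_1\cap K_2$, so $g'x=g^{-1}x$ lies in both $K_2$ and $K_1$. Thus $K_1\cap K_2$ is stable under $g$ and $g'$. Applying (A1) and (A2) to the sets $K_1\setminus K_2$, $K_1\cap K_2$ and $K_2\setminus K_1$ gives the exact formula
\begin{equation}\label{eq:Y0}
Y_0(a,z)b=m\,(e^{zL_{-1}}\otimes r\otimes1)(\Delta a\otimes\Delta b)\ .
\end{equation}

\emph{Step 2: triple overlaps.} For $w\in B_N$ put $w(I)^2=\sum_{K\supset I}\|w_K\|^2$. Then $\sum_Iw(I)^2\le2^k\|w\|^2$. The numbers $u(\{x\})^2$ are constant on $H_N$-orbits and sum to at most $k$. Hence
\begin{equation}\label{eq:spread}
u(I)^2\le k/\ell_N\qquad\text{for } I\ne\emptyset\ .
\end{equation}
The components $A[K_1]\otimes A[K_2]\to A[K_3]$ of $Y(\cdot,1)$ have norm $O(1)$, since there are finitely many configurations up to bijection. For fixed $I$, a configuration is specified by the three sets $K_{12},K_{23},K_{13}$ of points covered exactly twice. The sum of $\|u_{K_1}\|\|v_{K_2}\|\|w_{K_3}\|$ over these sets is at most the trace of a product of three non-negative matrices. Their Hilbert--Schmidt norms are at most $2^{k/2}$ times $u(I)$, $v(I)$ and $w(I)$ respectively. By (\ref{eq:spread}) and the Cauchy--Schwarz inequality,
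\begin{equation}\label{eq:Y1}
|\langle w,Y_1(u,1)v\rangle|\le O(1)\sum_{I\neq\emptyset}u(I)v(I)w(I)=O(\ell_N^{-1/2})\|w\|\ .
\end{equation}

\emph{Step 3: non-invariant channels.} Write $B_N=B^0\oplus B^1$, where $B^0$ is the space of invariants and $B^1$ its orthogonal complement. These subspaces are also orthogonal for $r$. The tensor $\Delta u$ is invariant, so $\Delta u=\Delta^0u+\Delta^1u$ with $\Delta^1u\in B^1\otimes B^1$.

View $\Delta^1u$ as an equivariant operator $(B^1)^*\to B^1$. Its singular subspaces are representations of $H_N$ without invariants. Now $\bigoplus_{|K|=j}A[K]$ embeds equivariantly in a sum of copies of $\ell^2(X_N^j)$. So each non-zero singular value has multiplicity at least $d_N$, and
\begin{equation}\label{eq:op}
\|\Delta^1u\|_{op}\le d_N^{-1/2}\|\Delta^1u\|_{HS}=O(d_N^{-1/2})\ .
\end{equation}
Insert $\Delta=\Delta^0+\Delta^1$ in (\ref{eq:Y0}). The mixed terms vanish. The contraction of $\Delta^1u$ with $\Delta^1v$ has norm at most $\|\Delta^1u\|_{op}\|r\|\|\Delta^1v\|_{HS}=O(d_N^{-1/2})$. Together with (\ref{eq:Y1}), this proves (\ref{eq:approxwick}).

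\emph{Step 4: the coproduct.} Let $\tau$ exchange the middle two of four tensor factors. If $a$ and $b$ have disjoint supports, then $\Delta(ab)=(m\otimes m)\tau(\Delta a\otimes\Delta b)$. The part of $u\otimes v$ with overlapping supports has squared norm at most $\sum_xu(\{x\})^2v(\{x\})^2\le k^2/\ell_N$. So for invariant unit vectors $w_1,w_2$,
\[
\langle w_1\otimes w_2,\Delta(uv)\rangle=\langle\Delta w_1\otimes\Delta w_2,\tau(\Delta u\otimes\Delta v)\rangle+O(\ell_N^{-1/2})\ .
\]
The inner product on the right is a cyclic contraction of four two-tensors. It is the sum of the same expression with $\Delta^0$ throughout and with $\Delta^1$ throughout. The second of these is the trace of a product of four operators of bounded Hilbert--Schmidt norm, so it is $O(d_N^{-1/2})$ by (\ref{eq:op}). As $\dim B^0$ is bounded, this proves (\ref{eq:approxhopf}).
\end{proof}

Transport $m$ and $Y$ to $W$ by $j_N$, and call the results $m_N$ and $Y_N$. In any given weights they are defined for large $N$. The map $\Delta^0$ becomes $m_N^*$. The $m_N$ are bounded in each weight, so every subsequence has a further subsequence along which they converge in all weights.

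\begin{prop}\label{prop:free}
Suppose that $m_N\to m$ along a subsequence. Then $Y_N$ converges along this subsequence, and the limit makes $W_E$ into a generalized free field algebra $\cF(Q)$. Here $Q$ is a $\tG$-stable subspace of the quasi-primary vectors of $W_E$. Its orthogonal complement among them is the same for $\beta$ and for the inner product. The inner product of $W_E=\Sym(P)$ is the Fock space inner product.
\end{prop}
\begin{proof}
Put $\Delta=m^*$ on $W$. The product $m$ is commutative, associative and unital, so $\Delta$ has the dual properties. By (\ref{eq:approxhopf}), $\Delta$ is a homomorphism. Thus $W$ is a connected Hopf algebra, graded by the size of the support. By (\ref{eq:approxwick}) and homogeneity, $Y_N$ converges to the right side of (\ref{eq:wick}).

Clearly $W_E$ is a subalgebra. We claim that $W_E^\perp$ is an ideal. Let $u\in W_E^\perp$ be supported on a single $G^\circ$-orbit of pairs $(K,g)$, so that $g\notin E$, and let $v\in W$. The components of $j_Nu$ all have the same norm. Divide them into classes according to the coset $Eg$. This relation is $G$-invariant, so for large $N$ the group $H_N$ permutes the classes transitively. Their number $e_N$ tends to infinity by lemma~\ref{lem:finitary}(4). For a given twist $g'$ in $j_Nv$, the condition $gg'\in E$ selects at most one class. So the part of $j_Nu\otimes j_Nv$ with $gg'\in E$ has norm at most $e_N^{-1/2}\|u\|\|v\|$. This proves the claim. Taking adjoints, we see that $W_E$ is a Hopf subalgebra.

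By the Milnor--Moore theorem \cite{MM}, a connected graded Hopf algebra over $\C$ that is commutative and cocommutative is the symmetric algebra on its primitive elements. Hence $W_E=\Sym(P)$. Let $W_+$ be the augmentation ideal of $W_E$. Since $\Delta=m^*$, the space $P$ is the orthogonal complement of $W_+^2$ in $W_+$, and the inner product is the Fock space one. The $L_j$ with $|j|\le 1$ act by derivations of $m$, and $\tG$ acts by unitary automorphisms. They therefore preserve $P$, and $P=\C[L_{-1}]\otimes Q$ with $Q=P\cap\ker L_1$.

By (A2), in $B_N$ we have
\[
r(uv,w)=\sum r(u,w')\,r(v,w'')\ ,\qquad r(w,uv)=\sum r(w',u)\,r(w'',v)\ ,
\]
where $\Delta w=\sum w'\otimes w''$. For invariant $u,v$ we may replace $\Delta$ by $\Delta^0$. So these identities pass to the limit. They imply that $P$ and $W_+^2$ are orthogonal for $r$, and then that (\ref{eq:r2}) holds. In particular $\beta$ is non-degenerate on $Q$. Comparing with (\ref{eq:wick}), we conclude that $W_E=\cF(Q)$.
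\end{proof}

\subsection{The limit vertex algebras}
The space $Q$ of proposition~\ref{prop:free} satisfies
\begin{equation}\label{eq:defQ}
\Sym\big(\C[L_{-1}]\otimes Q\big)\cong W_E
\end{equation}
as a graded representation of $\tG$. The weight $h$ part of the left side is the sum of $Q_{(h)}$ and a representation built from the lower weights. By induction on $h$, equation (\ref{eq:defQ}) determines $Q$ up to isomorphism, independently of the subsequence. In the twisted setting we also write $Q^{orb}$ for this representation.

\begin{thm}\label{thm:main}
Let $V$ be a unitary VOA of CFT type, and let $\{G_N\}$ be nested oligomorphic.
\begin{enumerate}
\item The whole sequence $V^{G_N}$ converges, with unitary maps $\iota_N$, to
\[
\Vi=\big(V^{\otimes F}\otimes\cF(Q)\big)^\Gamma\ .
\]
\item If $V$ is holomorphic with $c\in24\N$, the whole sequence $V^{orb(G_N)}$ converges to
\[
\Vi^{orb}=\big(V^{orb(D_F)}\otimes\cF(Q^{orb})\big)^{\hat\Lambda\rtimes\Gamma}\ .
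\]
\end{enumerate}
In both cases the structure constants in the orbit identification are bounded, and each of their limit points defines a vertex algebra isomorphic to the stated limit.
\end{thm}
\begin{proof}
We use the notation of (2). For (1), omit the twists and read $V^{orb(D_F)}$ as $V^{\otimes F}$.

\emph{Limits along subsequences.} Fix $n$ and let $N$ be large. Only twists that move at most $2n$ points contribute in weight $n$. By lemma~\ref{lem:finitary}, such a twist lies in $G_N$ if and only if it lies in $D_F\times E$ and is killed by $\lambda$. The second condition is invariance under $\hat\Lambda$, acting through $\lambda$.

We take the $G_N$-invariants in two steps, first under $H_N$, which fixes $F$ pointwise, and then under $\Gamma_k$. The subgroup $D_F\le G$ acts trivially on $W$. So $1\otimes j_N$ identifies $V^{orb(G_N)}_{(n)}$ unitarily with the weight $n$ part of
\[
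R:=\big(V^{orb(D_F)}\otimes W_E\big)^{\tG}\ ,
\]
and the vertex operator becomes $Y\otimes Y_N$. Its structure constants are bounded by (\ref{eq:approxwick}). By proposition~\ref{prop:free}, every subsequence has a further subsequence along which they converge to those of $(V^{orb(D_F)}\otimes\cF(Q))^{\tG}$, for some subspace $Q\subset W_E$.

\emph{Comparison of two subsequences.} Let $Q$ and $Q'$ arise from two subsequences. We know that $Q_{(h)}\cong Q'_{(h)}$ as representations of a finite quotient of $\tG$. On $Q_{(h)}$ write $\beta(a,b)=\langle\Theta a,b\rangle$. The antilinear operator $\Theta$ is invertible, self-adjoint and equivariant. Its polar decomposition is $\Theta=J|\Theta|$, where $J$ is an equivariant antiunitary involution that commutes with $|\Theta|$. Define $\Theta'$ and $J'$ on $Q'_{(h)}$ in the same way.

The fixed spaces of $J$ and $J'$ are real representations with the same character, so they are orthogonally isomorphic. Let $\phi$ be the complexification of such an isomorphism. Then
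\[
|\Theta'|^{-1/2}\,\phi\,|\Theta|^{1/2}:Q_{(h)}\to Q'_{(h)}
\]
is equivariant and preserves $\beta$. By proposition~\ref{prop:free}, $\Theta$ and $\Theta'$ are orthogonal summands of the corresponding operator on all weight $h$ quasi-primary vectors of $W_E$. That operator does not depend on the subsequence. So our map and its inverse are bounded by a constant depending only on $h$. In the untwisted setting, unitarity of $V$ gives $\beta(a,b)=(-1)^h\langle\theta a,b\rangle$ with $\theta$ the antiunitary PCT involution. There $|\Theta|=|\Theta'|=1$, and our map is unitary.

These maps induce a $\tG$-equivariant isomorphism $\cF(Q)\to\cF(Q')$, and hence an isomorphism $\gamma$ between the two vertex algebra structures on $R$. The inner products are the Fock space ones. So $\gamma^{\pm1}$ is bounded on $R_{(n)}$ by a constant $C_n$ that does not depend on the subsequences, and $\gamma$ is unitary in the untwisted setting.

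\emph{The whole sequence.} Let $\mathcal K$ be the compact set of vacuum preserving graded linear automorphisms of $R$ that obey these bounds, and are unitary in the untwisted setting. Let $\mu_N$ be the collection of structure constants of $Y\otimes Y_N$ on $R$, where those not yet defined are set to zero. Fix one subsequential limit $\mu$, and a metric $d$ for coordinatewise convergence. We have shown that every subsequence has a further subsequence along which $\gamma\cdot\mu_N\to\mu$ for some $\gamma\in\mathcal K$. Therefore
\[
\min_{\gamma\in\mathcal K}d(\gamma\cdot\mu_N,\mu)\longrightarrow0\ .
\]
If $\gamma_N$ attains the minimum, then $\iota_N=(1\otimes j_N)\gamma_N^{-1}$ satisfies definition~\ref{def:limit}.
\end{proof}

\section{Factorization}

\subsection{The criterion}
Following \cite{GK2}, we say that a vertex algebra \emph{factorizes} if it has a set of generators such that the commutator of any two of their modes is a multiple of the identity.

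\begin{thm}\label{thm:factor}
In the situation of theorem~\ref{thm:main}, suppose that $F=\emptyset$. Then $\Vi$ factorizes if and only if $\Gamma=1$, and $\Vi^{orb}$ factorizes if and only if $\Gamma=1$ and $\Lambda=1$.
\end{thm}
\begin{proof}
In both settings the limit is $R=\cF(Q)^{\tG}$, which factorizes if $\tG=1$. Conversely, suppose that $R$ factorizes. For generators $a,b$ we have $a_{(0)}b\in\C\vac$, and so $a_{(0)}b=0$ by weight. As $a_{(0)}$ is a derivation, it vanishes on $R$. The same then holds for the homogeneous components of $a$. By normal ordering, these components generate $R$ strongly. Let $a$ be one of them, of weight $h\ge1$.

We first show that $\delta=a_{(0)}$ vanishes on all of $\cF(Q)=\Sym(P)$. Suppose not. By (\ref{eq:wick}), the polynomial degrees of the $\delta p$ with $p\in P$ have a finite maximum $e$. Let $\delta_0\neq0$ be the derivation of the commutative algebra $\Sym(P)$ that sends $p$ to the degree $e$ part of $\delta p$. Note that $u_{(-1)}v$ equals $uv$ up to terms of lower degree. So for $v$ of pure degree $d$, the vector $\delta_0v$ is the degree $d+e-1$ part of $\delta v$. Hence $\delta_0$ kills $\Sym(P)^{\tG}$.

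Every $p\in P$ has a finite orbit, and $f(t)=\prod_{p'\in\tG p}(t-p')$ has invariant coefficients. Applying $\delta_0$ to $f(p)=0$ gives $f'(p)\,\delta_0p=0$. Since $f'(p)\neq0$, we get $\delta_0=0$, a contradiction.

Next we show that $a\in Q^{\tG}+L_{-1}R$. Subtracting an element of $L_{-1}R$ does not change $a_{(0)}$, so we may take $a$ quasi-primary. From $[L_1,a_{(n)}]=(2h-2-n)a_{(n+1)}$ we get $a_{(n)}=0$ for $0\le n\le2h-2$. Let $q\in Q_{(h')}$ with $h'<h$. For $n\geq 2h-1$ the vector $a_{(n)}q$ has negative weight. Hence $a_{(n)}q=0$ for all $n\ge0$, and by skew-symmetry $q_{(n)}a=0$ for all $n\ge0$. By (\ref{eq:r1}) and (\ref{eq:wick}), these operators $q_{(n)}$ span the partial derivatives in the variables $\C[L_{-1}]\otimes Q_{(h')}$. So $a$ involves none of these variables, and $a\in Q_{(h)}$.

Induction on the weight now gives $R=\cF(Q^{\tG})$. If $q\ne0$ were in the $\tG$-stable complement of $Q^{\tG}$, the product over its orbit would lie in $R$ but not in $\cF(Q^{\tG})$. So $\tG$ acts trivially on $Q$, and therefore on $W_E$.

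It remains to see that this forces $\tG=1$. If $\Gamma\neq1$, then it moves some component $C$ of tuples with distinct entries. Place mutually orthogonal non-zero vectors of $V_+$ at the entries of a tuple, and sum over $C$. This gives a vector of $W_E$ that $\Gamma$ moves.

If $\Lambda\ne1$, take $g\in E\setminus D_1$ and let $K$ be the set of points it moves. By (\ref{eq:weights}), the module of each cycle contains a non-zero vector of integer weight. Use the same vector on all cycles of the same length. By (A2) and (A3), the resulting vector of $A[K,g]$ is fixed by the centralizer of $g$ in $S_K$. Its $G^\circ$-orbit sum is a non-zero vector of $W_E$ on which $\hat\Lambda$ acts non-trivially.
\end{proof}

\subsection{Examples}
We end by working out the limits for four families. Whenever $\Vi^{orb}$ appears, $V$ is holomorphic with $c\in24\N$.

\emph{Symmetric groups.} For large $N$, a subgroup of bounded index in $S_N$ contains $A_N$, which has the same orbits on $k$-tuples. So $\Gamma=1$. We also have $F=\emptyset$, and $D=E$ is the group of all finitary permutations. Hence $V^{orb(S_N)}$ converges to the free algebra $\cF(Q^{orb})$. As a graded space, $W$ is the symmetric algebra on the single cycle states of positive integer weight. By (\ref{eq:weights}), the generators and their derivatives are counted by
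\[
\dim P_{(n)}=\sum_{t\ge1}\dim V_{(tn-\frac{c}{24}(t^2-1))}\ ,\qquad n\ge1\ .
\]

\emph{Alternating groups.} For $G_N=A_N$, the group $G$ and the limit $\Vi$ are the same as for $S_N$. Now $D$ contains only the even finitary permutations, while $E$ contains all of them, so $\Lambda=\Z_2$. Thus $\Vi^{orb}=\cF(Q^{orb})^{\Z_2}$. The fixed point limit factorizes, but the limit of the full orbifold does not.

\emph{Wreath products.} Let $\Sigma\le S_m$ be any finite permutation group, and let $G_N=S_N\wr\Sigma$ act on $m$ blocks of $N$ points. Then $F=\emptyset$, $G^\circ=(S_{\N})^m$ and $\Gamma=\Sigma$. The orbit of every non-empty finite set has diverging length, and yet $\Vi$ does not factorize when $\Sigma\ne1$. In particular, the transitive family of section~\ref{ss:blocks} is a counterexample to \cite[Theorem 6.4]{GK2}.

\emph{General linear groups.} Let $G_N=\GL(N,q)$ act on $\mathbb F_q^N$. Here $F=\{0\}$. For large $N$, a subgroup of bounded index contains $\mathrm{SL}(N,q)$, which has the same orbits on $k$-tuples, so $\Gamma=1$. A non-identity element moves at least $q^N-q^{N-1}$ points, so $D=1$. The proof of lemma~\ref{lem:finitary}(2) shows that $E$ lies in the closure of $D$, so $E=1$ as well. We obtain
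\[
\Vi^{orb}=\Vi=V\otimes\cF(Q)\ .
\]
This recovers \cite[Theorem 3.4]{GK1} and identifies the limit. It is free up to one copy of the seed VOA, which sits at the origin.

\end{document}
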